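\documentclass[journal,twocolumn,letterpaper]{IEEEtran}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\C}{\ensuremath{\mathcal{C}}}
\newcommand{\F}{\ensuremath{\mathcal{F}}}
\newcommand{\G}{\ensuremath{\mathcal{G}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\begin{document}

\title{The Stopping Redundancy of an MDS Code\\
Equals the Single-Exclusion Number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{stopping redundancy} of a linear code is the least number of
parity checks with which iterative decoding corrects every erasure
pattern smaller than the minimum distance.
Han, Siegel, and Roth proved that for an $[n,k,d]$ MDS code it is
asymptotic to the \emph{single-exclusion number} $S(n,d-2)$ when
$d=o(\sqrt{n})$, and also when $k=o(\sqrt{n})$ and $k\rightarrow\infty$.

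We give a short proof that the two quantities are equal for all $n$ and
$d$. The proof shows that any row of a parity-check matrix can be
exchanged for a single row of minimum weight without creating a small
stopping set. This settles conjectures of Schwartz and Vardy and of Han
and Siegel. By a separate argument, we show that the common value exceeds
the corresponding Tur\'an number by a factor of at most $1+4/\sqrt{k}$.
\end{abstract}

\section{Introduction}

On the erasure channel, an iterative decoder repeatedly looks for a
parity check that involves exactly one erased symbol, and solves for that
symbol. Redundant checks give the decoder more to choose from, but make
it more expensive. Stopping redundancy, introduced by Schwartz and Vardy
\cite{SV}, counts the checks that the decoder needs in order to correct
as many erasures as the minimum distance guarantees.

To be precise, let $\C$ be an $[n,k,d]$ linear code with coordinate set
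$N=\{1,\ldots,n\}$. A \emph{parity-check matrix} for $\C$ is any matrix
$H$ whose rows span the dual code $\C^\perp$; the rows may be dependent.
A set $X\subseteq N$ is a \emph{stopping set} of $H$ if no row has exactly
one nonzero entry in the columns indexed by $X$. The decoder fails
precisely when the erased positions include a nonempty stopping set
\cite{Di}. We write $s(H)$ for the least size of such a set. The support
of any vector in the null space of $H$ is a stopping set, so $s(H)\leq d$.

\begin{definition}
The \emph{stopping redundancy} $\rho(\C)$ is the least number of rows in
a parity-check matrix $H$ for $\C$ with $s(H)=d$.
\end{definition}

From now on $\C$ is MDS, that is, $d=n-k+1$, and $1\leq k\leq n-1$.
Schwartz and Vardy \cite{SV} conjectured that $\rho(\C)$ is then
determined by $n$ and $d$. Han and Siegel \cite{HS06}, \cite{HS07}
proposed the following candidate for its value.

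\begin{definition}
Let $0\leq t<n$. A family of $t$-subsets of $N$, called \emph{blocks}, is
an \emph{$(n,t)$-single-exclusion (SE) system} if for every
$X\subseteq N$ with $1\leq |X|\leq t+1$, some block $B$ satisfies
$|X\setminus B|=1$. The \emph{single-exclusion number} $S(n,t)$ is the
least size of such a family.
\end{definition}

If the condition is imposed only for $|X|=t+1$, one obtains a
\emph{Tur\'an system}, whose least size is the \emph{Tur\'an number}
$T(n,t+1,t)$. It is known \cite{SV}, \cite{HS07} that
\begin{equation}\label{sandwich}
T(n,d-1,d-2)\leq\rho(\C)\leq S(n,d-2),
\end{equation}
and Han and Siegel conjectured that the second inequality is always an
equality.

The strongest results on these conjectures that we know of are due to
Han, Siegel, and Roth \cite{HSR}. They proved equality for $d\leq 5$, and
their main theorem states that, as $n\rightarrow\infty$,
\begin{equation}\label{asym}
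\rho(\C)\sim S(n,d-2)
\end{equation}
if $d=o(\sqrt{n})$, or if $k=o(\sqrt{n})$ and $k\rightarrow\infty$.
Their proof shows that the two ends of \eqref{sandwich} approach each
other. A recurrence bounds $S(n,t)$ by a sum of Tur\'an numbers, and this
sum is estimated by Sch\"onheim's inequality in the first range and by
Kuzjurin's covering designs in the second. They also showed that the two
ends stay apart when $k$ is fixed, so that this method cannot settle the
conjectures.

In this paper, we compare $\rho(\C)$ with $S(n,d-2)$ directly, and prove
that
\begin{equation}\label{exact}
\rho(\C)=S(n,d-2)
\end{equation}
for every MDS code. No Tur\'an numbers, constructions, or estimates are
involved. The closest earlier idea is in \cite[Sec.~IV]{HSR}, where each
row of $H$ is replaced by up to $\lceil n/(k+1)\rceil$ rows of minimum
weight whose supports together cover its own. That gives \eqref{exact} to
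within the factor $\lceil n/(k+1)\rceil$. Our observation is that one
replacement row is enough. The reason is the familiar fact \cite{Di} that
a union of stopping sets is a stopping set.

Section~\ref{sec:main} contains the whole proof of \eqref{exact}, and
hence of \eqref{asym}. Section~\ref{sec:turan} is a supplement, which
recovers the asymptotic agreement with the Tur\'an number found in
\cite{HSR} and extends it to all $k\rightarrow\infty$.
Section~\ref{sec:end} lists some consequences and open questions.

\section{Proof of the Schwartz-Vardy Conjecture}\label{sec:main}

We first restate the problem in terms of supports.

Say that a set $R$ \emph{resolves} a set $X$ if $|R\cap X|=1$. Call a
family $\F$ of subsets of $N$ \emph{good} if every $X\subseteq N$ with
$1\leq|X|\leq n-k$ is resolved by a member of $\F$. Since $n-k=d-1$, a
parity-check matrix has $s(H)=d$ if and only if the supports of its rows
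form a good family. Likewise, complementing the blocks of an SE system
shows that \emph{$S(n,d-2)$ is the least size of a good family of
$(k+1)$-sets.}

Any $k$ columns of a generator matrix of $\C$ are independent, since no
nonzero codeword has $k$ zeros, and any $k+1$ columns are dependent. This
gives the two standard facts that we need: every nonzero word of
$\C^\perp$ has weight at least $k+1$, and every $(k+1)$-subset of $N$ is
the support of a word of $\C^\perp$.

The following lemma shows that larger supports are of no help.

\begin{lemma}\label{lem:shrink}
Let $\F$ be a good family, and let $R\in\F$ with $|R|\geq k+2$. Then $R$
can be replaced by one of its $(k+1)$-subsets so that the family remains
good.
\end{lemma}

\begin{IEEEproof}
Call a set $X$ with $1\leq|X|\leq n-k$ \emph{private} if $R$ is the only
member of $\F$ that resolves it. We claim that all private sets meet $R$
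in the same point.

Suppose instead that $X$ and $Y$ are private, with $R\cap X=\{x\}$,
$R\cap Y=\{y\}$, and $x\neq y$. Then $X\cup Y$ has exactly two points in
$R$. Hence $R$ does not resolve it, and
\[
|X\cup Y|\leq (n-|R|)+2\leq n-k.
\]
No other member of $\F$ resolves $X\cup Y$ either, for it would then
resolve $X$ or $Y$. This contradicts the assumption that $\F$ is good.

So there is a point $x\in R$ such that $R\cap X=\{x\}$ for every private
$X$. (If no set is private, take any $x\in R$.) Replace $R$ by any of its
$(k+1)$-subsets that contains $x$. The new member resolves every private
set, and the remaining sets of size $1,\ldots,n-k$ are resolved by
members that were not changed.
\end{IEEEproof}

\begin{theorem}\label{thm:main}
If $\C$ is an $[n,k,d]$ linear MDS code with $2\leq d\leq n$, then
\[
\rho(\C)=S(n,d-2).
\]
\end{theorem}

\begin{IEEEproof}
Let $H$ be a parity-check matrix with $\rho(\C)$ rows and $s(H)=d$. The
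supports of its nonzero rows form a good family of sets of size at least
$k+1$. Applying Lemma~\ref{lem:shrink} to the larger sets, one at a time,
gives a good family of at most $\rho(\C)$ sets of size exactly $k+1$.
Thus $S(n,d-2)\leq\rho(\C)$.

The reverse inequality is from \cite{HS07}, and we include its proof.
Take a good family of $S(n,d-2)$ sets of size $k+1$, and let $H$ have one
row from $\C^\perp$ with each of these supports. Then $H$ has no nonempty
stopping set of size at most $n-k$. Any $n-k$ of its columns are
therefore independent, since the support of a dependence would be such a
set. So the rows of $H$ span $\C^\perp$, and $s(H)=d$.
\end{IEEEproof}

\begin{corollary}
The stopping redundancy of an MDS code is determined by its length and
minimum distance, and \eqref{asym} holds with no restriction on $d$ or
$k$. In particular, it holds if $d=o(\sqrt{n})$, and if $k=o(\sqrt{n})$
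and $k\rightarrow\infty$.
\end{corollary}

\section{An Upper Bound on $S(n,t)$}\label{sec:turan}

The proof of \eqref{asym} in \cite{HSR} also shows that, in the same two
ranges, $S(n,d-2)\sim T(n,d-1,d-2)$. We now obtain this from a single
inequality. Theorem~\ref{thm:main} does not depend on this section.

Let $t=n-k-1$ and $T=T(n,t+1,t)$. Taking complements, $T$ is the least
size of a \emph{covering}, that is, a family of $(k+1)$-subsets of $N$
such that every $k$-subset lies in one of them. Each member contains
$k+1$ sets of size $k$, so
\begin{equation}\label{count}
T\geq\frac{1}{k+1}\binom{n}{k}=\frac{1}{t+1}\binom{n}{k+1}.
\end{equation}

For a family $\F$ of $(k+1)$-sets, let $\G(\F)$ be the graph on the
$k$-subsets of $N$ in which two vertices are adjacent when their union
belongs to $\F$.

\begin{lemma}\label{lem:conn}
If $\G(\F)$ is connected, then $\F$ is good.
\end{lemma}

\begin{IEEEproof}
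Let $1\leq|X|\leq n-k$. Some $k$-set misses $X$ and some $k$-set meets
$X$. A path between them has an edge $KK'$ such that $K$ misses $X$ and
$K'$ meets $X$. The member $K\cup K'$ of $\F$ has only one point outside
$K$, so it resolves $X$.
\end{IEEEproof}

Coverings for which this graph is connected were introduced by Forge and
Ram\'irez Alfons\'in \cite{FR}, who showed that $2T$ sets suffice; see
also \cite{CKMR}. Their argument is the last step of the next proof.
Before it, we merge many components at a time, adapting the greedy method
by which Alon \cite{Alon} makes a dominating set connected.

\begin{theorem}\label{thm:turan}
For all $1\leq k\leq n-1$ and $t=n-k-1$,
\[
T(n,t+1,t)\leq S(n,t)\leq\left(1+\frac{4}{\sqrt{k}}\right)T(n,t+1,t).
\]
\end{theorem}

\begin{IEEEproof}
The first inequality holds by definition. If $t=0$, both numbers equal
$1$, so assume $t\geq1$.

Start with a covering $\F$ of size $T$. Every component of $\G(\F)$
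contains all the $k$-subsets of some member of $\F$. In particular, there
are at most $T$ components. Say that a $(k+1)$-set \emph{touches} the
components that contain its $k$-subsets; adding it to $\F$ merges these
components into one.

As long as some $(k+1)$-set touches more than $\sqrt{k}+1$ components,
add such a set to $\F$. Each addition removes more than $\sqrt{k}$
components, so at most $T/\sqrt{k}$ sets are added. Let $c$ be the number
of components that remain.

A component containing all the $k$-subsets of $R\in\F$ is touched by each
of the $1+(k+1)t$ sets of size $k+1$ that share at least $k$ points with
$R$. Counting touching pairs in two ways and using \eqref{count}, we get
\begin{align*}
c\,\bigl(1+(k+1)t\bigr)&\leq\bigl(\sqrt{k}+1\bigr)\binom{n}{k+1}\\
&\leq\bigl(\sqrt{k}+1\bigr)(t+1)\,T.
\end{align*}
Since $t\geq1$, we have $1+(k+1)t\geq(k+2)(t+1)/2$. Hence
\[
c\leq\frac{2\bigl(\sqrt{k}+1\bigr)}{k+2}\,T\leq\frac{3T}{\sqrt{k}}.
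\]

Finally, any $k$-set can be turned into any other by exchanging one point
at a time. So while $\G(\F)$ is disconnected, some $(k+1)$-set touches at
least two components, and $c-1$ further additions suffice to make it
connected. The resulting family has at most $T+4T/\sqrt{k}$ members, and
is good by Lemma~\ref{lem:conn}.
\end{IEEEproof}

\begin{corollary}\label{cor:turan}
For any sequence of MDS codes with $k\rightarrow\infty$,
\[
\rho(\C)=S(n,d-2)\sim T(n,d-1,d-2).
\]
\end{corollary}

Both ranges in \cite{HSR} are included, because $d=o(\sqrt{n})$ forces
$k=n-d+1\rightarrow\infty$.

\section{Concluding Remarks}\label{sec:end}

By Theorem~\ref{thm:main}, finding the stopping redundancy of an MDS code
is a purely combinatorial problem, and every lower bound on $S(n,d-2)$ is
also a lower bound on $\rho(\C)$. For example, it is shown in
\cite[Sec.~III]{HSR} that for fixed $k$, the ratio of $S(n,d-2)$ to
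$T(n,d-1,d-2)$ is bounded away from $1$ as $n\rightarrow\infty$. The same
is now true of $\rho(\C)$, and the condition $k\rightarrow\infty$ in
Corollary~\ref{cor:turan} cannot be dropped. Good families of
$(k+1)$-sets also appear in the work of B\'erczi, Boros, and Makino
\cite{BBM} on Horn representations of uniform matroids, where they are
called implication systems.

We have not determined $S(n,t)$ itself, and we have not tried to optimize
the error term in Theorem~\ref{thm:turan}. Can $4/\sqrt{k}$ be replaced
by $O(1/k)$? And what is the asymptotic value of $S(n,n-k-1)$ for each
fixed $k$, a question raised in \cite{HSR}?

\end{document}
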